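\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{prop1}[thm1]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\fo{\mathfrak{o}}
\def\la{\lambda}
\def\ep{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\supp}{supp}

\title{Congruent copies in sets of positive density in\\ affine buildings and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a set of positive density in the affine building of a Chevalley group over a local field contains congruent copies of all large dilates of any finite subset of a horosphere. The horosphere condition is necessary, the proportion of copies is at least a power of the density, and the threshold depends on the configuration through an explicit quantity which is sharp in rank one. Over $\RR$ and $\CC$ the same copies are found in the symmetric space, up to an arbitrarily small error. The proof rests on an equidistribution theorem for joinings of actions of unipotent groups, valid in every characteristic.
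\end{abstract}

\section*{Introduction}

Furstenberg, Katznelson and Weiss~\cite{FKW} showed that every large distance occurs in a measurable planar set of positive upper density. Bourgain~\cite{Bou} went from distances to congruence classes: a measurable set of positive upper density in $\RR^n$ contains congruent copies of all large dilates of any $n$ affinely independent points. Some hypothesis on the configuration is needed, since by Graham~\cite{Gra} the conclusion fails for any set that does not lie on a sphere. If a small error is tolerated then it holds for all finite sets, by a theorem of Ziegler~\cite{Zie}.

Bj\"orklund, Fish and Parkinson~\cite{BFP} took up these questions in homogeneous trees and affine buildings. When the Weyl group contains $-1$ they found \emph{stars} in every set of positive density, meaning vertices $v_0,\ldots,v_k$ with prescribed large even vector distances from $v_0$ to the others. In higher rank this leaves the congruence class undetermined, already for triangles. They also identified the obstacle to the Euclidean methods: the isometry group is not amenable, and a dense set need not give rise to an invariant measure. (When such a measure is available, as for the orbit of a lattice, configurations are supplied by mixing of all orders~\cite{Moz,BEG}. For Szemer\'edi type theorems in trees and their products, which use a different density and find a pattern at some scale, see~\cite{FW,BF}.)

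We prove the analogue of Bourgain's theorem itself, with congruent copies and any number of points, in the building of every Chevalley group. Let $\FF$ be a non-archimedean local field of any characteristic, with valuation ring $\fo$, uniformiser $\pi$ and $|\pi|=q^{-1}$, where $q$ is the order of the residue field. Let $G$ be an adjoint Chevalley group of rank $r$ over $\FF$, let $K=G(\fo)$, and let $N$ be the product of the positive root groups. Then $V=G/K$ is the set of special vertices considered in~\cite{BFP}, with root $o=K$. It is partitioned into the spheres $S_\nu=K\varpi_\nu o$, where $\nu$ runs over the set $P^+$ of dominant coweights and $\varpi_\nu=\nu(\pi)$. The \emph{upper density} of $X\subseteq V$ is
$$
d^*(X)=\limsup_{\nu\to\infty}\frac{|X\cap S_\nu|}{|S_\nu|},
$$
where $\nu\to\infty$ means that $\langle\nu,\alpha_j\rangle\to\infty$ for each simple root $\alpha_j$. We write $\la\geq\nu$ if $\langle\la,\alpha_j\rangle\geq\langle\nu,\alpha_j\rangle$ for all $j$, and $\rho$ is the coweight with $\langle\rho,\alpha_j\rangle=1$ for all $j$.

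A \emph{congruent copy} of $C\subseteq V$ is a set $gC$ with $g\in G$. It has the same pairwise vector distances as~$C$. A \emph{horosphere} is a congruent copy of $No$. A \emph{shape} is a tuple $p=(p_1,\ldots,p_m)$ of distinct elements of $N(\fo)$, and its \emph{dilate} by $\la\in P^+$ is
$$
\la\cdot p=\{p_1\varpi_\la o,\ldots,p_m\varpi_\la o\}.
$$
As $\la$ grows, these points move outwards along $m$ sectors. Conjugation by $\varpi_\la$ contracts $N$, so up to congruence the sets $\la\cdot p$ are exactly the finite subsets of horospheres.

\begin{thm1}\label{thm:1}
Let $X\subseteq V$ with $\delta=d^*(X)>0$, and let $p$ be a shape with $m$ entries. There exists $L=L(X,p)$ such that $X$ contains a congruent copy of $\la\cdot p$ for every $\la\geq L\rho$. Indeed, for each such $\la$ there are arbitrarily large $\nu$ and congruent copies $Y\subseteq S_\nu$ of $\la\cdot p$ such that $kY\subseteq X$ for a proportion at least $\frac12\delta^{m^r}$ of the elements $k\in K$.
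\end{thm1}

For shapes in general position the proportion can be taken arbitrarily close to $\delta^m$, the value expected of a random set (see Theorem~\ref{thm:main}).

Since the dilates of a configuration depend on a choice of sectors, one would like a threshold that applies to all shapes at once. Let $c_j:N\to\FF$ be the coordinate of the simple root $\alpha_j$ (for $PGL_{r+1}$, the $j$th entry above the diagonal). The number $c_j(p_i)$ depends only on the type $j$ vertex at infinity of the $i$th sector. Call $p$ \emph{separated} if, for each $j$, distinct vertices give distinct numbers. Every shape becomes separated after a small motion. With $Y_j=\{c_j(p_i)\mid 1\leq i\leq m\}$, define the \emph{defect} of a separated shape by
\begin{equation}\label{eq:def}
\langle\df(p),\alpha_j\rangle=\max_{y\in Y_j}\ \sum_{y'\in Y_j\setminus\{y\}}\log_q\frac1{|y-y'|}.\tag{1}
\end{equation}

\begin{thm1}\label{thm:2}
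Let $X\subseteq V$ with $d^*(X)>0$, and let $m\geq1$. There exists $L=L(X,m)$ such that the conclusions of Theorem~\ref{thm:1} hold for all separated shapes $p$ with $m$ entries and all $\la\geq\df(p)+L\rho$.
\end{thm1}

Neither the horospheres nor the defect can be dispensed with.

\begin{prop1}\label{prop:3}
\begin{enumerate}
\item[$(1)$] Let $C_1,C_2,\ldots$ be pairwise non-congruent $m$-element subsets of $V$, none lying on a horosphere. Then some $X$ with $d^*(X)=1$ contains no congruent copy of $C_t$ for infinitely many $t$.
\item[$(2)$] Let $G=PGL_2(\FF)$ and $m\geq4$. There are $m$-element sets $C_t=\la_t\cdot p^{(t)}$, with $\la_t-\df(p^{(t)})$ bounded and all pairwise distances tending to infinity, and a set of positive density containing no congruent copy of any $C_t$.
\end{enumerate}
\end{prop1}

Theorem~\ref{thm:main} also covers $\FF=\RR$ and $\CC$, where $V$ is a symmetric space and the copies are found within $\ep$ of $X$, as in Ziegler's theorem. For example, given $y_1,\ldots,y_m\in\RR$, a set of positive density in the hyperbolic upper half plane comes within $\ep$ of a congruent copy of $\{ty_1+\mathrm i,\ldots,ty_m+\mathrm i\}$ for all large $t$. We do not remove this $\ep$, and we do not treat non-split groups or exotic buildings.

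Our approach is ergodic. Large spheres look locally like horospheres, so $X$ does give rise to a measure invariant under the amenable group $N$. The stabiliser of a horosphere preserves the linear relations between the points of a configuration, but other elements of $G$ can keep a given finite set on the horosphere while destroying these relations. We use them to put the configuration in generic position, and then compute the limiting correlations by Theorem~\ref{thm:erg}. That theorem says that a joining of $N$-actions, translated by a sequence in $N^m$ and averaged over a small piece of the torus, equidistributes unless there is a linear obstruction.

The closest antecedent of Theorem~\ref{thm:erg} is Austin's equidistribution theorem~\cite{Aus} for a fixed polynomial curve in a real nilpotent group. Theorem~\ref{thm:2} requires arbitrary sequences, and we need all local fields. From~\cite{Aus} we borrow the use of relative products and generic parameters. Extracting invariance from a limit joining follows Mozes~\cite{Moz} (see also Ryzhikov~\cite{Ryz}), and the rescaling of polynomials follows Shah~\cite{Sha}. The one deep input is Zorin-Kranich's extension~\cite{ZK} of Walsh's convergence theorem~\cite{Wal}. No multiple recurrence theorem is used. In characteristic zero, the bare existence of copies of a fixed shape could instead be derived from~\cite{ZK} and Leibman's nilpotent Szemer\'edi theorem~\cite{Lei}, but this gives neither the polynomial bound nor Theorem~\ref{thm:2}.

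Section~\ref{sec:trees} explains the role of the defect in the case of trees, and proves Proposition~\ref{prop:3}(2). Section~\ref{sec:join} contains the equidistribution theorem. In Section~\ref{sec:build} we prove Theorems~\ref{thm:1} and~\ref{thm:2} and Proposition~\ref{prop:3}(1), and give an application to $p$-adic Lie groups.

\section{Sets of positive density in homogeneous trees}\label{sec:trees}

Let $G=PGL_2(\FF)$, so that $V$ is the vertex set of the tree of degree $q+1$. Write $x(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ and $\varpi_\la=\mathrm{diag}(\pi^\la,1)$. The map $y\mapsto x(y)o$ identifies $\FF/\fo$ with the horosphere $No$. If $p_i=x(y_i)$ then $\la\cdot p$ is congruent to the subset $\{\pi^{-\la}y_i\}$ of this horosphere. It is also congruent to $\{\pi^{-\la}y_i/(1+sy_i)\}$ whenever $|s|<1$, because
\begin{equation}\label{eq:mob}
\begin{pmatrix}1&0\\s&1\end{pmatrix}x(y)=x\Big(\frac y{1+sy}\Big)\begin{pmatrix}(1+sy)^{-1}&0\\s&1+sy\end{pmatrix}.
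\end{equation}
The next lemma measures how far these motions disturb a linear relation. It holds over any local field.

\begin{lemma}\label{lem:interp}
Let $y_1,\ldots,y_l$ lie in a fixed bounded set, and let $\xi_1+\cdots+\xi_l=0$. If the first $l$ Taylor coefficients of $\sum_i\xi_iy_i/(1+sy_i)$ at $s=0$ have absolute value at most $a$, then
$$
|\xi_i|\prod_{i'\neq i}|y_i-y_{i'}|\leq Ca\quad\text{for all $i$},
$$
where $C$ depends only on $l$ and the bounded set.
\end{lemma}

\begin{proof}
The hypotheses give $|\sum_i\xi_iy_i^e|\leq a$ for $0\leq e\leq l$. Take the linear combination of these sums whose coefficients are those of the polynomial $\prod_{i'\neq i}(y-y_{i'})$.
\end{proof}

Thus once $\la$ is much larger than the defect, no linear relation survives in $\FF/\fo$. Our example shows that a relation can survive until this point. It uses the following lemma, which is valid in every rank.

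\begin{lemma}\label{lem:sparse}
Let $C_t\subseteq V$ be finite sets with diameters tending to infinity, and let $A_\nu\subseteq S_\nu$ satisfy $|A_\nu|\geq\delta|S_\nu|$. Suppose that for each $t$ the set $A_\nu$ contains no congruent copy of $C_t$ once $\nu$ is large. Then some $X$ with $d^*(X)\geq\delta$ contains no congruent copy of $C_t$ for infinitely many $t$.
\end{lemma}

\begin{proof}
Choose $t_1,\nu_1,t_2,\nu_2,\ldots$ in turn. Take $C_{t_l}$ of diameter larger than that of $\bigcup_{i<l}A_{\nu_i}$, with $t_l>t_{l-1}$. Then take $\nu_l\geq l\rho$ such that $A_{\nu_l}$ contains no copy of $C_{t_1},\ldots,C_{t_l}$, and its distance from $\bigcup_{i<l}A_{\nu_i}$ exceeds their diameters. A copy of $C_{t_l}$ in $X=\bigcup_iA_{\nu_i}$ would meet some $A_{\nu_i}$ with $i\geq l$, and would lie entirely in the last such set. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:3}(2)]
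Fix distinct $\theta_1,\ldots,\theta_{m-1}\in\fo$. By Vandermonde's determinant there are nonzero $\xi_1,\ldots,\xi_{m-1}\in\fo$ with $\sum_i\xi_i\theta_i^e=0$ for $0\leq e\leq m-3$. For large $t$ put $\la=(m-2)t$ and
$$
y_1=\pi^{t-\la}\theta_1+(\pi\xi_1)^{-1},\qquad y_i=\pi^{t-\la}\theta_i\quad(1<i<m),\qquad y_m=\pi^{-\la}.
$$
Let $p_i=x(\pi^\la y_i)$ and $C_t=\la\cdot p$. Then $\df(p)=\la+O(1)$, and $C_t$ is congruent to $\{x(y_i)o\}$. Since $\la-t\to\infty$, all of its pairwise distances tend to infinity.

Suppose that $gx(y_i)o=x(y_i')o$ for all $i$, where $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. After scaling $g$ so that $\det g$ is a unit, each $x(-y_i')gx(y_i)$ lies in $GL_2(\fo)$. Its bottom row is $(c,cy_i+d)$. Comparing $i=1$ with $i=m$ gives $|c|\leq q^{-\la}$, and hence $d$ and all $cy_i+d$ are units. For $i<m$ the top right entry gives
$$
y_i'\equiv\frac{ay_i+b}{cy_i+d}=\frac bd+\frac{\det g}{d^2}\sum_{e\geq1}(-c/d)^{e-1}y_i^e\pmod\fo.
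$$
Multiply by $\xi_i$ and sum over $i<m$. The constant term cancels, and the term $e=1$ has absolute value~$q$. For $e\geq2$ the perturbation $(\pi\xi_1)^{-1}$ contributes at most $q^{1-(e-1)t}\leq1$. The remaining contribution is zero if $e\leq m-3$, and at most $q^{\la-et}\leq1$ otherwise. Therefore
\begin{equation}\label{eq:rel}
|\xi_1y_1'+\cdots+\xi_{m-1}y_{m-1}'|=q.
\end{equation}

Take finitely many characters $\chi$ of $\FF/\fo$ that separate the points of $\pi^{-1}\fo/\fo$. Cut the circle into short arcs, and partition $\pi^{-\nu}\fo/\fo$ according to the arcs containing the numbers $\chi(\xi_iy)$. The number of cells is bounded independently of $\nu$. If all the $y_i'$ lie in one cell then each $\chi(\sum_i\xi_iy_i')$ is close to $1$, since $\sum_i\xi_i=0$. For short enough arcs this contradicts~\eqref{eq:rel}. Now apply Lemma~\ref{lem:sparse} to the sets $A_\nu=\{\varpi_\nu x(y)o\}$, with $y$ running over a largest cell, and pass to a subsequence of the $C_t$.
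\end{proof}

\section{Equidistribution of joinings}\label{sec:join}

From now on $\FF$ is any local field, possibly $\RR$ or $\CC$. Section~\ref{ss:graded} sets up notation, and Section~\ref{ss:means} states the equidistribution theorem, which is proved in Sections~\ref{ss:fixed} and~\ref{ss:proof}. For Chevalley groups we refer to~\cite{Car}.

\subsection{Graded subgroups}\label{ss:graded}

Let $G$ be the group of $\FF$-points of a split adjoint simple group, with positive roots $\Phi^+$, simple roots $\alpha_1,\ldots,\alpha_r$, root homomorphisms $x_\gamma:\FF\to G$ and split maximal torus $T$. The simple roots identify $T$ with $(\FF^\times)^r$. Each root $\gamma$ belongs to a basis of the root lattice, so $\gamma(T)=\FF^\times$, and the coefficients of $\gamma$ in the simple roots have greatest common divisor $1$. Let $\supp\gamma$ be the set of $j$ for which the coefficient of $\alpha_j$ is nonzero. For distinct $\gamma,\theta\in\Phi^+$ there is $\tau\in T$ with $\theta(\tau)=1\neq\gamma(\tau)$.

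The torus acts entrywise on $N^m$ by $u^\tau=\tau u\tau^{-1}$, and $x_\gamma(v)^\tau=x_\gamma(\gamma(\tau)v)$ for $v\in\FF^m$. Order $\Phi^+$ so that heights do not decrease. Each $u\in N^m$ is uniquely an ordered product
$$
u=\prod_{\gamma\in\Phi^+}x_\gamma(c_\gamma(u)),\qquad c_\gamma(u)\in\FF^m.
$$
By the commutator formula the group law is \emph{triangular}: $c_\gamma(uu')-c_\gamma(u)-c_\gamma(u')$ is a polynomial, evaluated entrywise, in the coordinates $c_\theta$ with $\theta$ of smaller height and $\supp\theta\subseteq\supp\gamma$. The elements whose coordinates vanish up to and including $\gamma$ form a normal subgroup $N^m_{>\gamma}$, modulo which $x_\gamma(\FF^m)$ is central.

Call a subgroup of $N^m$ \emph{graded} if it is invariant under $T$. A \emph{root line} is a subgroup $x_\gamma(\FF v)$ with $v\neq0$.

\begin{lemma}\label{lem:graded}
A graded subgroup $H$ equals $\prod_\gamma x_\gamma(H_\gamma)$ for linear subspaces $H_\gamma\subseteq\FF^m$. In particular it is closed.
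\end{lemma}

\begin{proof}
The set $H_\gamma=\{v\mid x_\gamma(v)\in H\}$ is a subspace. Let $h\in H$ have first nonzero coordinate $v=c_\gamma(h)$. If it has a second nonzero coordinate, at $\theta$, choose $\tau$ with $\theta(\tau)=1\neq\gamma(\tau)$. Then $h^\tau h^{-1}\equiv x_\gamma((\gamma(\tau)-1)v)$ modulo $N^m_{>\theta}$. Repeating this removes all later coordinates, so $v\in H_\gamma$. Now continue with $x_\gamma(-v)h$.
\end{proof}

Let $M\trianglelefteq H$ be graded, and choose complements $H_\gamma=M_\gamma\oplus W_\gamma$. By triangularity, each coset $Mh$ has a unique representative $\prod_\gamma x_\gamma(w_\gamma)$ with $w_\gamma\in W_\gamma$, and the $w_\gamma$ are polynomials in the coordinates of $h$. We use these representatives to identify $H/M$ with $\bigoplus_\gamma W_\gamma$. The group operations are then polynomial, and the image of a graded subgroup between $M$ and $H$ is a sum of subspaces of the~$W_\gamma$.

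\subsection{Joinings and their means}\label{ss:means}

Let $N$ act continuously on the right on compact metric spaces $\Omega_1,\ldots,\Omega_m$. Then $N^m$ acts on the right on $\Omega=\Omega_1\times\cdots\times\Omega_m$ and on its probability measures, which carry the weak$^*$ topology. Let $D\leq N^m$ be the diagonal subgroup. A \emph{joining} is a $D$-invariant probability measure on $\Omega$.

We use the following case of~\cite[Theorem~1.1]{ZK}. Let $H$ be a locally compact amenable group, and let $U_1,\ldots,U_m$ be measurable polynomial maps from $H$ to a nilpotent group of Koopman operators on a probability space. (Homomorphisms and their pointwise inverses are polynomial.) Then for bounded functions $f_i$ the averages of $\prod_iU_i(h)f_i$ converge in $L^2$ along every left F\o lner sequence, and the limit does not depend on the sequence.

\begin{lemma}\label{lem:mean}
Let $\eta$ be a joining and let $H\leq N^m$ be graded. The closed convex hull of the orbit $\eta H$ contains exactly one $H$-invariant measure.
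\end{lemma}

\begin{proof}
One exists because $H$ is amenable. Let $f=f_1\otimes\cdots\otimes f_m$ be continuous and put $\Psi(h)=\int f\,d(\eta h)$. Apply the quoted theorem to the diagonal action of $N$ on $(\Omega,\eta)$, with $U_i(h)$ the operator of $h_i^{-1}$. It shows that the averages of $\Psi(h^{-1})$ along all left F\o lner sequences have a common limit $a$. If $(F_n)$ is such a sequence then so is $(F_ng_n)$ for any $g_n\in H$. Hence the average of $\int f\,d(\sigma h^{-1})$ over $h\in F_n$ tends to $a$ uniformly for $\sigma\in\eta H$, and therefore for $\sigma$ in the closed convex hull. If $\sigma$ is $H$-invariant this gives $\int f\,d\sigma=a$.
\end{proof}

We call this measure the \emph{mean} $\eta^H$. By uniqueness, means commute with deleting coordinates, and every joining in the closed convex hull of $\eta H$ has the same mean as $\eta$.

Suppose that $D\leq H$. A \emph{root character} of $H$ is a nonzero homomorphism $\ell:H\to\FF$ which vanishes on $D$ and satisfies $\ell(h^\tau)=\gamma(\tau)\ell(h)$ for some $\gamma\in\Phi^+$. Taking $\theta(\tau)=1\neq\gamma(\tau)$ shows that $\ell$ vanishes on $x_\theta(H_\theta)$ for $\theta\neq\gamma$. Thus $\ell(h)$ is a linear function of $c_\gamma(h)$. A sequence $(u_n)$ in $H$ is \emph{generic} if $|\ell(u_n)|\to\infty$ for every root character $\ell$.

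\begin{thm}\label{thm:erg}
Let $H$ be a graded subgroup with $D\leq H\leq N^m$, and let $(u_n)$ be generic in $H$. For every joining $\eta$ and every probability density $w\in C_c(T)$,
$$
\int_T(\eta u_n^\tau)\,w(\tau)\,d\tau\longrightarrow\eta^H.
$$
\end{thm}

\begin{remark}
This describes the limit points for an arbitrary sequence in $N^m$. Choose a graded $H\geq D$ of least dimension such that along a subsequence $u_n=h_nb_n$, with $h_n\in H$ and $b_n\to b$. Then $(h_n)$ is generic, since otherwise $H$ could be replaced by the kernel of a root character. The limit along this subsequence is therefore $\int_T(\eta^Hb^\tau)\,w(\tau)\,d\tau$.
\end{remark}

\subsection{Polynomials and fixed vectors}\label{ss:fixed}

Fix a nontrivial continuous character $\psi$ of $\FF$.

\begin{lemma}\label{lem:rescale}
Let $z_n:\FF\to\FF^d$ be polynomial maps of bounded degree, with $z_n(0)=0$ and with unbounded coefficients. Along a subsequence there are $\ep_n\to0$ in $\FF$ such that $z_n(\ep_ns)$ converges coefficientwise to a non-constant polynomial.
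\end{lemma}

\begin{proof}
Write $z_n(s)=\sum_{e\geq1}a_{n,e}s^e$, take $|\ep_n|$ comparable to $\min_e\|a_{n,e}\|^{-1/e}$, and use compactness.
\end{proof}

\begin{lemma}\label{lem:osc}
If $a_n\to\infty$ in $\FF^{\Phi^+}$ then $\int_T\psi\big(\sum_\gamma a_{n,\gamma}\gamma(\tau)\big)w(\tau)\,d\tau\to0$ for all $w\in L^1(T)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, write the phase as $b_nR_n(\tau)$, where $|b_n|\to\infty$ and $R_n$ converges to a nonzero linear combination $R$ of roots. In the coordinates $\tau_j=\alpha_j(\tau)$ the roots are distinct monomials, and the exponents in each have greatest common divisor $1$. So in any characteristic some partial derivative $\partial_jR$ is a nonzero polynomial, and it vanishes only on a null set. We may therefore assume that $w$ is smooth, or locally constant, and supported near a point where $\partial_jR\neq0$. If $\FF$ is archimedean, integrate by parts. Otherwise, for large $n$ the map $\tau_j\mapsto R_n(\tau)$ sends each disc of a small fixed radius onto a disc of fixed radius, scaling Haar measure by a constant. The integral of $\psi(b_nR_n)$ over each such disc is then zero for large $n$.
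\end{proof}

The next lemma is a form of the Mautner phenomenon (compare~\cite[Chapter~II]{Mar}).

\begin{lemma}\label{lem:mautner}
Let $M\leq H'$ be graded normal subgroups of a graded group $H$, and let $z:\FF\to H'/M$ be a non-constant polynomial map with $z(0)=1$. There is a root line $Z\leq H'$, central in $H$ modulo $M$ and not contained in $M$, with the following property. In any continuous unitary representation of $H/M$ on a separable space, for almost every $\tau\in T$, all vectors fixed by $z(\FF)^\tau$ are fixed by $Z$.
\end{lemma}

\begin{proof}
Suppose first that $z(\FF)$ is not central in $H/M$. Then for some root line $x(t)$ of $H$ the commutator $[z(s),x(t)]$ is a non-constant polynomial map. It is trivial when $s=0$ or $t=0$. So if $s_n\to\infty$ then the polynomials $t\mapsto[z(s_n),x(t)]$ have unbounded coefficients, and Lemma~\ref{lem:rescale} gives a non-constant limit $z'(t)=\lim_n[z(s_n),x(\ep_nt)]$ with values in $H'/M$. If $\phi$ is fixed by $z(\FF)^\tau$ then
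$$
\|[z(s_n),x(\ep_nt)]^\tau\phi-\phi\|\leq2\|x(\ep_nt)^\tau\phi-\phi\|\to0,
$$
so $\phi$ is fixed by $z'(\FF)^\tau$. Thus we may replace $z$ by $z'$. The images of the groups $H\cap N^m_{>\gamma}$ form a central series of closed subgroups of $H/M$, and $z'$ lies strictly deeper in it than $z$. After finitely many replacements $z(\FF)$ is central.

Let $A$ be the intersection of $H'/M$ with the centre of $H/M$. Its preimage in $H$ is graded, so $A$ is a vector group $\bigoplus_\gamma A_\gamma$, with $T$ acting on $A_\gamma$ through $\gamma$. Choose $\gamma$ such that the component $z_\gamma(s)$ is non-constant, let $v$ be its leading coefficient, and put $Z=x_\gamma(\FF v)$.

The characters of $A$ have the form $\psi\circ\xi$ with $\xi$ a linear functional. If $\xi(v)\neq0$ then $\xi(z_\gamma(s))\to\infty$ as $s\to\infty$. By Lemma~\ref{lem:osc}, the set of $\tau$ for which $\psi\circ\xi$ is trivial on $z(\FF)^\tau$ is then null. Apply Fubini's theorem to a measure of maximal spectral type for the representation of $A$. For almost every $\tau$, the characters which are trivial on $z(\FF)^\tau$ but not on $Z$ form a null set, as required.
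\end{proof}

\subsection{Proof of Theorem~\ref{thm:erg}}\label{ss:proof}

\begin{proof}
We use induction on $m$. If $m=1$ then $H=D$ and there is nothing to prove. Let $m\geq2$ and $H'=\{h\in H\mid h_1=1\}$, so that $H=D\ltimes H'$. Multiplying $u_n$ on the left by an element of $D$, we may assume that $u_n\in H'$.

Suppose that $\eta$ is invariant under a graded subgroup $M\leq H'$ which is normal in $H$. We use a second, downward induction on $\dim M$, and the theorem is the case $M=1$. If $M=H'$ then $\eta u_n^\tau=\eta=\eta^H$. So assume that $M\neq H'$.

Pass to a subsequence along which the measures $d\tau\otimes\eta u_n^\tau$ on $T\times\Omega$ converge vaguely. The limit has the form $d\tau\otimes\eta_\tau$, for a measurable family of probability measures $\eta_\tau$. It is enough to show that $\eta_\tau=\eta^H$ for almost every $\tau$. The measures $\eta u_n^\tau$ are $M$-invariant, and hence so is almost every~$\eta_\tau$.

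\smallskip
\noindent\textit{Claim 1:} There is a non-constant polynomial map $z:\FF\to H'/M$ with $z(0)=1$ such that $\eta_\tau$ is invariant under $z(\FF)^\tau$ for almost every $\tau$.

\smallskip
\noindent\textit{Proof of Claim 1:} Let $\gamma$ be the first root with $M_\gamma\neq H'_\gamma$. The quotient of $H$ by $M(H'\cap N^m_{>\gamma})$ is the direct product of $D$ and $H'_\gamma/M_\gamma$. A nonzero linear functional on the second factor gives a root character $\ell$ which vanishes on $M$. For $s\neq-1$ let $t(s)\in T$ be given by $\alpha_j(t(s))=1+s$ for all~$j$, and let $z_n(s)$ be the image of $u_n^{-1}u_n^{t(s)}$ in $H'/M$. These are polynomials of bounded degree, with $z_n(0)=1$ and
$$
\ell(z_n(s))=\big((1+s)^{\mathrm{ht}(\gamma)}-1\big)\ell(u_n).
$$
Their coefficients are unbounded because $(u_n)$ is generic. By Lemma~\ref{lem:rescale} we may assume that $z_n(\ep_ns)\to z(s)$, with $\ep_n\to0$ and $z$ non-constant. By $M$-invariance,
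$$
\eta u_n^{\tau t(\ep_ns)}=\eta u_n^\tau\,z_n(\ep_ns)^\tau.
$$
Since $t(\ep_ns)\to1$ and $d\tau$ is translation invariant, passing to the limit gives $\eta_\tau=\eta_\tau z(s)^\tau$ for almost every $\tau$. Using a countable dense set of $s$, the claim follows by continuity.

\smallskip
Let $Z$ be the root line given by Lemma~\ref{lem:mautner}. A superscript $-$ will denote deletion of the first coordinate. Root characters of $H^-$ pull back to root characters of $H$, so $(u_n^-)$ is generic in $H^-$.

\smallskip
\noindent\textit{Claim 2:} Almost every $\eta_\tau$ is $Z$-invariant.

\smallskip
\noindent\textit{Proof of Claim 2:} By induction on $m$, the marginal of almost every $\eta_\tau$ on $\Omega^-$ is the $H$-invariant measure $\sigma=(\eta^H)^-$. For $f_1\in C(\Omega_1)$ let $\phi_\tau(f_1)\in L^2(\sigma)$ be the conditional expectation of $f_1$ on $\Omega^-$ with respect to $\eta_\tau$. An element of $H'$ acts trivially on $\Omega_1$ and preserves $\sigma$. It therefore preserves $\eta_\tau$ if and only if it fixes every $\phi_\tau(f_1)$. So these vectors are fixed by $M$ and by $z(\FF)^\tau$. Now apply Lemma~\ref{lem:mautner} to the space of $M$-fixed vectors in $L^2(\sigma)$, which does not depend on $\tau$.

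\smallskip
Let $Z_l$ be the ball of radius $l$ in $Z\cong\FF$, and let $\eta'$ be a limit point of the averages of $\eta y$ over $y\in Z_l$. Since $Z$ normalises $DM$, the measure $\eta'$ is a joining invariant under $MZ$. Its mean is $\eta^H$, and the theorem holds for $\eta'$ by the second induction. It remains to compare $\eta$ with $\eta'$.

These two measures have the same marginal $\mu$ on $\Omega_1$. Let $\eta_\omega$ and $\eta'_\omega$ be their conditional measures on $\Omega^-$, given $\omega\in\Omega_1$, and put
$$
\kappa_1=\int\eta_\omega\otimes\eta_\omega\,d\mu,\quad
\kappa_2=\int\eta'_\omega\otimes\eta_\omega\,d\mu,\quad
\kappa_3=\int\eta_\omega\otimes\eta'_\omega\,d\mu,\quad
\kappa_4=\int\eta'_\omega\otimes\eta'_\omega\,d\mu.
$$
These measures on $\Omega^-\times\Omega^-$ are joinings of the $m-1$ spaces $\Omega_i\times\Omega_i$, $i\geq2$. Let $\bar\kappa_a$ be the mean of $\kappa_a$ under $H^-$, which acts diagonally on $\Omega^-\times\Omega^-$. Put $\kappa=\kappa_1-\kappa_2-\kappa_3+\kappa_4$, and define $\bar\kappa$ likewise.

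\smallskip
\noindent\textit{Claim 3:} The averages of $\bar\kappa$ over $Z_l\times Z_l$ tend to zero as $l\to\infty$.

\smallskip
\noindent\textit{Proof of Claim 3:} Now regard the $\kappa_a$ as joinings of $2(m-1)$ spaces. Let $J\leq N^{2(m-1)}$ be the image of the group $\{(h,h')\in H\times H\mid h^{-1}h'\in MZ\}$, which is graded.

Each $\kappa_a$ is invariant under $M\times M$, since $M$ preserves $\eta$ and $\eta'$ and acts trivially on $\Omega_1$. So $\bar\kappa_a$ is invariant under the group generated by $M\times M$ and the diagonal copy of $H$. This group is normalised by $Z\times Z$. Hence any limit point of the averages of $\bar\kappa_a$ over $Z_l\times Z_l$ is $J$-invariant. It lies in the closed convex hull of $\kappa_aJ$, so it equals $\kappa_a^J$ by Lemma~\ref{lem:mean}.

For measures on $\Omega$ with first marginal $\mu$, weak$^*$ convergence implies weak convergence in $L^2(\mu)$ of the conditional expectations of continuous functions. By the definition of $\eta'$, it follows that $\kappa_2$ and $\kappa_3$ are limits of averages of $\kappa_1$ over $Z\times1$ and $1\times Z$ respectively, and that $\kappa_4$ is a limit of averages of $\kappa_2$ over $1\times Z$. Thus the four means $\kappa_a^J$ coincide, and the claim follows.

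\smallskip
Finally let $f_1\in C(\Omega_1)$ and $f\in C(\Omega^-)$ be real, with $|f_1|\leq1$. For $u\in H'$ the Cauchy--Schwarz inequality on $\Omega_1$ gives
$$
\Big|\int f_1\otimes f\,d(\eta u-\eta'u)\Big|^2\leq\int f\otimes f\,d(\kappa u).
$$
Put $u=u_n^\tau$, integrate against any probability density $w\in C_c(T)$, and let $n\to\infty$. On the left we use Jensen's inequality and the theorem for $\eta'$, and on the right the induction on $m$. The result is
$$
\Big|\int_Tw(\tau)\int f_1\otimes f\,d(\eta_\tau-\eta^H)\,d\tau\Big|^2\leq\int f\otimes f\,d\bar\kappa.
$$
Replace $f$ by its average over $Z_l$. By Claim~2 the left side is unchanged, and by Claim~3 the right side tends to zero. As $f_1$, $f$ and $w$ were arbitrary, $\eta_\tau=\eta^H$ almost everywhere.
\end{proof}

\section{Sets of positive density in buildings and symmetric spaces}\label{sec:build}

Section~\ref{ss:state} states the main theorem for all local fields. In Section~\ref{ss:move} we move a sequence of dilates into generic position, and in Section~\ref{ss:lower} we estimate the relevant mean. The proofs are completed in Sections~\ref{ss:main} and~\ref{ss:nec}.

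\subsection{Spheres, shapes and density}\label{ss:state}

For non-archimedean $\FF$ we keep the notation of the introduction, put $N_0=N(\fo)$, and give $V$ the graph metric of the building. For $\FF=\RR$ or $\CC$ let $K$ be the standard maximal compact subgroup, and give $V=G/K$ an invariant Riemannian metric. In this case let $P^+$ be the closed positive Weyl chamber, let $q=\pi^{-1}=\exp(1)$, and fix any relatively compact open neighbourhood $N_0$ of $1$ in $N$.

In both cases $\varpi_\la\in T$ is given by $\alpha_j(\varpi_\la)=\pi^{\langle\la,\alpha_j\rangle}$, and $S_\nu=K\varpi_\nu o$. With $\mathrm{vol}$ the Haar probability measure of $K$, the upper density of a Borel set $X$ is
$$
d^*(X)=\limsup_{\nu\to\infty}\mathrm{vol}\{k\in K\mid k\varpi_\nu o\in X\}.
$$
Let $X_\ep$ be the open $\ep$-neighbourhood of $X$ in $V$. In a building $X_\ep=X$ for $\ep\leq1$.

Let $B^-\supseteq T$ be the Borel subgroup opposite to $N$, and let $G_j\supseteq B^-$ be the maximal parabolic subgroup that does not contain $x_{\alpha_j}(\FF)$. A shape is a tuple $p$ of distinct elements of $N_0$. The type $j$ vertex at infinity of its $i$th sector is $p_iG_j$, and we write
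$$
i\sim_ji'\quad\text{if}\quad p_iG_j=p_{i'}G_j.
$$
This implies $c_j(p_i)=c_j(p_{i'})$, where $c_j=c_{\alpha_j}$, and $p$ is separated if the converse holds for all $j$. The defect is given by~\eqref{eq:def}. Let $m_j$ be the number of classes of $\sim_j$. Put $E(p)=m$ if every $m_j$ equals $m$, and $E(p)=m_1\cdots m_r$ otherwise.

\begin{thm}\label{thm:main}
Let $X\subseteq V$ be a Borel set with $\delta=d^*(X)>0$, let $m\geq1$, and let $0<\ep<1$. There exists $L=L(X,m,\ep)$ with the following property. If $p$ is a separated shape with $m$ entries and $\la\in P^+$ satisfies $\la\geq\df(p)+L\rho$, then for arbitrarily large $\nu$ there is a congruent copy $Y\subseteq(S_\nu)_\ep$ of $\la\cdot p$ such that
$$
\mathrm{vol}\{k\in K\mid kY\subseteq X_\ep\}\geq(1-\ep)\,\delta^{E(p)}.
$$
For an arbitrary shape $p$ the same conclusion holds for all $\la\geq L'\rho$, where $L'=L'(X,p,\ep)$.
\end{thm}

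Since $E(p)\leq m^r$, Theorems~\ref{thm:1} and~\ref{thm:2} follow on taking $\ep=\frac12$.

\subsection{Moving a shape}\label{ss:move}

Multiplication maps $N\times B^-$ homeomorphically onto an open subset of $G$. So for $g$ close to $1$ and $p_i\in N_0$ we can write $gp_i=(g*p_i)b_i$ with $g*p_i\in N$ and $b_i\in B^-$. The tuple $g*p$ has the same relations $\sim_j$ as $p$, and
\begin{equation}\label{eq:move}
g\,p_i\varpi_\la=(g*p_i)\,\varpi_\la\,b_i',\qquad\text{where }b_i'=\varpi_\la^{-1}b_i\varpi_\la.
\end{equation}
For $\la\in P^+$ this conjugation does not expand the negative root groups. Hence $b_i'\to1$ as $g\to1$, uniformly in $p$ and $\la$. In a building, therefore, $\la\cdot p$ and $\la\cdot(g*p)$ are congruent for all $\la$ once $g$ is close to $1$.

The formula $\varphi_j(ub)=c_j(u)$, for $u\in N$ and $b\in B^-$, defines a rational function on $G$. Explicitly, take the irreducible representation of the simply connected cover whose lowest weight is minus the $j$th fundamental weight. Let $v$ be a lowest weight vector, and write $x_{\alpha_j}(t)v=v+tv'$. Then $\varphi_j(g)$ is the coefficient of $v'$ in $gv$ divided by the coefficient of $v$. The denominator equals $1$ on $N$.

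\begin{lemma}\label{lem:sep}
For every shape $p$ there are $g$ arbitrarily close to $1$ such that $g*p$ is a separated shape.
\end{lemma}

\begin{proof}
The stabiliser of $\varphi_j$ under right translation contains $B^-$, and so it is parabolic. It does not contain $x_{\alpha_j}(\FF)$, and so it lies in $G_j$. Hence if $i\not\sim_ji'$ then $\varphi_j(gp_i)-\varphi_j(gp_{i'})$ is a nonzero rational function of $g$. The zero sets of these finitely many functions are nowhere dense.
\end{proof}

Given the relations $\sim_j$, define
$$
H_\gamma=\{v\in\FF^m\mid v_i=v_{i'}\text{ whenever }i\sim_ji'\text{ for all }j\in\supp\gamma\},\qquad H(p)=\prod_\gamma x_\gamma(H_\gamma).
$$
Each $H_\gamma$ is a unital algebra under entrywise multiplication, and it contains $H_\theta$ if $\supp\theta\subseteq\supp\gamma$. By triangularity $H(p)$ is a graded subgroup containing $D$. It also contains $p$. Indeed, if $i\sim_ji'$ for all $j\in\supp\gamma$ then $c_\theta(p_i^{-1}p_{i'})=0$ for all $\theta$ with $\supp\theta\subseteq\supp\gamma$, and so $c_\gamma(p_i)=c_\gamma(p_{i'})$. In the same way $g*p\in H(p)$.

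\begin{lemma}\label{lem:char}
Let $I_j$ be a set of representatives for the classes of $\sim_j$. Every root character of $H(p)$ has the form $h\mapsto\sum_{i\in I_j}\xi_ic_j(h_i)$, for some $j$ and some nonzero $\xi$ with $\sum_i\xi_i=0$.
\end{lemma}

\begin{proof}
A root character is a linear function of some $c_\gamma$ and vanishes on $D$, so we need only show that $\gamma$ is simple. If not, then $\gamma=\beta+e\alpha_j$ for some $j$, where $e\geq1$, $\beta\in\Phi^+$ and $\beta-\alpha_j$ is not a root. By the commutator formula~\cite[Theorem~5.2.2]{Car}, the $\gamma$-coordinate of $[x_\beta(v),x_{\alpha_j}(v')]$ is $\pm v(v')^e$. Take $v\in H_\beta$, and let $v'$ be the indicator of a class of $\sim_j$. The resulting vectors span $H_\gamma$. A homomorphism to $\FF$ vanishes on commutators, so the character is zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $p^{(n)}$ be separated shapes with the same relations $\sim_j$, let $H=H(p^{(n)})$, and let $\la_n\geq\df(p^{(n)})+n\rho$. Along a subsequence there are $g_n\to1$ such that
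$$
u_n=\varpi_{\la_n}^{-1}\,(g_n*p^{(n)})\,\varpi_{\la_n}
$$
is generic in $H$.
\end{lemma}

\begin{proof}
For $s\in\FF^r$ put $g(s)=x_{-\alpha_1}(s_1)\cdots x_{-\alpha_r}(s_r)$. Fix $j$, let $W=\{\xi\in\FF^{I_j}\mid\sum_i\xi_i=0\}$, and define
$$
\Theta_n(\xi,s)=\pi^{-\langle\la_n,\alpha_j\rangle}\sum_{i\in I_j}\xi_i\,\varphi_j\big(g(s)p_i^{(n)}\big).
$$
By Lemma~\ref{lem:char} we need a sequence $s^{(n)}\to0$, the same for all $j$, such that $|\Theta_n(\xi,s^{(n)})|\to\infty$ for every nonzero $\xi\in W$. Clearing denominators gives $\Theta_n(\xi,s)=(R_n\xi)(s)/Q_n(s)$. Here $R_n$ is a linear map from $W$ to the polynomials of degree less than a fixed $d$. The polynomials $Q_n$ have bounded degree and coefficients, and $Q_n(0)=1$.

We first show that $\|R_n\xi\|\to\infty$ for each $\xi\neq0$. Otherwise each Taylor coefficient of $\Theta_n(\xi,\cdot)$ at $0$ is bounded along a subsequence. Write $y_i=c_j(p_i^{(n)})$. The product of the positive root groups other than that of $\alpha_j$ is normalised by $x_{\pm\alpha_j}(\FF)$, so~\eqref{eq:mob} gives
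$$
\varphi_j\big(x_{-\alpha_j}(s_j)p_i^{(n)}\big)=\frac{y_i}{1+s_jy_i}.
$$
Restricting to the $s_j$-axis and applying Lemma~\ref{lem:interp}, we find that
$$
q^{\langle\la_n,\alpha_j\rangle}|\xi_i|\prod_{i'\in I_j\setminus\{i\}}|y_i-y_{i'}|
$$
is bounded along this subsequence. By~\eqref{eq:def} it is at least $q^n|\xi_i|$, which is a contradiction when $\xi_i\neq0$.

Now substitute $s=(t,t^d,\ldots,t^{d^{r-1}})$. Distinct monomials remain distinct, so we may regard $R_n\xi$ as a polynomial in $t$ with the same coefficients, of degree at most $d'=d^r$. We claim that, along a subsequence, there are real $\ep_n\to0$ such that $|(R_n\xi)(t_n)|\to\infty$ for all $\xi\neq0$ whenever $t_n\to0$ and $|t_n|\geq\ep_n$.

The claim is vacuous if $W=0$. Otherwise pass to a subsequence such that $R_n/a_n\to R\neq0$, for scalars $a_n\to\infty$. Choose $\ep_n\to0$ so slowly that
$$
\|R_n/a_n-R\|=o(\ep_n^{d'})\qquad\text{and}\qquad|a_n|\ep_n^{d'}\to\infty.
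$$
If $\xi\notin\ker R$ then $|(R\xi)(t)|\geq C_\xi|t|^{d'}$ for small $t$, with $C_\xi>0$, and so $|(R_n\xi)(t_n)|\to\infty$. The vectors in $\ker R$ are handled by induction on $\dim W$, after enlarging $\ep_n$. This proves the claim. Apply it for each $j$ in turn, and take $t_n\to0$ slowly enough for all of them.
\end{proof}

\subsection{A lower bound for the mean}\label{ss:lower}

The next proof adapts the construction of box measures in~\cite{Hos}.

\begin{lemma}\label{lem:lower}
Let $\mu$ be an $N$-invariant probability measure on a compact metric $N$-space $\Omega_0$, and let $f:\Omega_0\to[0,1]$ be continuous with $\int f\,d\mu\geq\delta$. Let $\eta$ be the copy of $\mu$ on the diagonal of $\Omega_0^m$. Then
$$
\int f\otimes\cdots\otimes f\,d\eta^{H(p)}\geq\delta^{E(p)}.
$$
\end{lemma}

\begin{proof}
If every $m_j$ equals $m$ then $H(p)=N^m$. By the mean ergodic theorem the integral is then $\int\bar f^{\,m}d\mu\geq\delta^m$, where $\bar f$ is the conditional expectation of $f$ on the $N$-invariant sets.

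In general, for $0\leq j\leq r$ let $B_j=I_1\times\cdots\times I_j$. Let $H^{(j)}\leq N^{B_j}$ be the graded group whose $\gamma$-coordinates are the functions on $B_j$ depending only on the variables indexed by $\supp\gamma$. Thus $H^{(0)}=N$. Let $A_j\trianglelefteq H^{(j-1)}$ consist of the elements with $c_\gamma=0$ whenever $j\notin\supp\gamma$. Viewing $B_j$ as $m_j$ copies of $B_{j-1}$, the group $H^{(j)}$ is generated by $A_j^{m_j}$ and the diagonal copy of $H^{(j-1)}$.

Put $\mu_0=\mu$, and let $\mu_j$ be the relatively independent product of $m_j$ copies of $\mu_{j-1}$ over the $A_j$-invariant sets. Inductively $\mu_j$ is $H^{(j)}$-invariant. By the mean ergodic theorem it is a limit of averages over $A_j^{m_j}$ of the diagonal copy of $\mu_{j-1}$. Hence $\mu_j$ is the $H^{(j)}$-mean of the diagonal copy of~$\mu$. Jensen's inequality gives
$$
\int f^{\otimes B_j}\,d\mu_j\geq\Big(\int f^{\otimes B_{j-1}}\,d\mu_{j-1}\Big)^{m_j},\qquad\text{and so}\qquad\int f^{\otimes B_r}\,d\mu_r\geq\delta^{m_1\cdots m_r}.
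$$
The $p_i$ are distinct and $N\cap G_1\cap\cdots\cap G_r=1$, so sending $i$ to its $r$ classes embeds $\{1,\ldots,m\}$ in $B_r$. Deleting the other coordinates maps $H^{(r)}$ onto $H(p)$, and hence maps $\mu_r$ to $\eta^{H(p)}$. As $0\leq f\leq1$, deleting factors cannot decrease the integral.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}

\begin{proof}
We begin with a correspondence principle modelled on~\cite{FKW}. Let $\Omega_0$ be the compact metrisable space of $(2/\ep)$-Lipschitz functions $V\to[0,1]$, with the topology of pointwise convergence. The group $G$ acts continuously by $(\omega g)(x)=\omega(gx)$. Put $f(\omega)=\omega(o)$ and
$$
\omega_X(x)=\max\{0,\,1-2d(x,X)/\ep\}.
$$
Choose $\nu_l\to\infty$ realising $d^*(X)$, and write $a_l=\varpi_{\nu_l}$. Let $\sigma_l$ be the distribution of $\omega_Xka_l$ for random $k\in K$. We may assume that $\sigma_l\to\mu$, and then $\int f\,d\mu\geq\delta$.

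For $u\in N$ we have $a_lua_l^{-1}\to1$. By the Iwasawa decomposition $a_lua_l^{-1}=k_lb_l$, with $k_l\in K$ and $b_l\to1$ in $B^-$. Thus
\begin{equation}\label{eq:corr}
a_lu=k_la_l\tilde b_l,\qquad\text{where }\tilde b_l=a_l^{-1}b_la_l\to1.
\end{equation}
It follows that $\sigma_lu=\sigma_l\tilde b_l$, and so $\mu$ is $N$-invariant.

Suppose that the first assertion of the theorem is false. Then its conclusion fails for a sequence of separated shapes $p^{(n)}$ and elements $\la_n\geq\df(p^{(n)})+n\rho$ of $P^+$. We may assume that the relations $\sim_j$, and hence $E=E(p^{(n)})$, do not depend on $n$. Take $g_n$ and $u_n=(u_{n,1},\ldots,u_{n,m})$ from Lemma~\ref{lem:generic}. Apply Theorem~\ref{thm:erg} to the diagonal copy of $\mu$, with $w$ supported on $\{\tau\mid d(\tau o,o)<\ep/4\}$. By Lemma~\ref{lem:lower}, for every large $n$ there is such a $\tau$ with
$$
\int\prod_{i=1}^mf(\omega u_{n,i}^\tau)\,d\mu(\omega)>(1-\ep)\delta^E.
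$$
The integrand is continuous, so the same inequality holds for $\sigma_l$ when $l$ is large. It follows that
$$
\mathrm{vol}\{k\in K\mid ka_lu_{n,i}^\tau o\in X_{\ep/2}\text{ for all }i\}>(1-\ep)\delta^E.
$$
By~\eqref{eq:corr} the points $a_lu_{n,i}^\tau o$ lie in $(S_{\nu_l})_{\ep/2}$ for large $l$. By~\eqref{eq:move},
$$
Y=a_l\,\tau\,\varpi_{\la_n}^{-1}g_n\,(\la_n\cdot p^{(n)})=\{a_lu_{n,i}^\tau\,\tau b'_{n,i}\,o\mid1\leq i\leq m\},
$$
where $b'_{n,i}\to1$ as $n\to\infty$. If $n$ is large then the $i$th point of $Y$ is within $\ep/2$ of $a_lu_{n,i}^\tau o$. So the conclusion of the theorem does hold for $\la_n\cdot p^{(n)}$, a contradiction.

For an arbitrary shape $p$, Lemma~\ref{lem:sep} and~\eqref{eq:move} give $g$ such that $g*p$ is separated and $g(\la\cdot p)$ is pointwise within $\ep/2$ of $\la\cdot(g*p)$ for all $\la\in P^+$. Apply the first assertion to $g*p$, with $\ep/2$ in place of $\ep$.
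\end{proof}

\subsection{Proof of Proposition~\ref{prop:3}(1)}\label{ss:nec}

For the rest of the paper $\FF$ is non-archimedean.

\begin{proof}
There are only finitely many congruence classes of sets of a given diameter, so the diameters of the $C_t$ tend to infinity. By Lemma~\ref{lem:sparse}, with $A_\nu=S_\nu$, it suffices to show that for fixed $R$ and large $\nu$, every subset of $S_\nu$ of diameter at most $R$ lies on a horosphere. After applying an element of $K$ we may assume that the subset contains $\varpi_\nu o$.

By the Iwasawa decomposition, the ball of radius $R$ about $o$ consists of finitely many vertices $u\varpi_\la o$, with $u\in N$ and $\la$ a coweight. For large $\nu$, each $\varpi_\nu u\varpi_\nu^{-1}$ lies in $K$ and each $\nu+\la$ is dominant. Then $\varpi_\nu u\varpi_\la o\in S_{\nu+\la}$, so this vertex lies in $S_\nu$ only if $\la=0$. Hence the subset is contained in the horosphere $\varpi_\nu No$.
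\end{proof}

\subsection{Application to $p$-adic Lie groups}

When the number of points is at most $q$, the horosphere condition reduces to the condition familiar from Euclidean space, that the points lie on a sphere. We state the result in terms of the group, regarding $X\subseteq G/K$ as a union of cosets.

\begin{cor}
Let $X\subseteq G/K$ with $d^*(X)>0$, and let $k_1,\ldots,k_m\in K$ with $m\leq q$. There exists $L>0$ such that for all $\la\geq L\rho$,
$$
X\varpi_\la^{-1}k_1^{-1}\cap\cdots\cap X\varpi_\la^{-1}k_m^{-1}\neq\emptyset.
$$
\end{cor}

\begin{proof}
The assertion is that $X$ contains a congruent copy of $\{k_i\varpi_\la o\}$. The cosets $k_iB^-$ reduce modulo $\pi$ to chambers $d_1,\ldots,d_m$ of the spherical building of $G(\FF_q)$. We claim that some chamber is opposite all of them. Inductively, among the chambers opposite $d_1,\ldots,d_{i-1}$ choose $d$ as far as possible from $d_i$. If $d$ is not opposite $d_i$, then it has a panel whose other $q$ chambers are farther from~$d_i$. Each of $d_1,\ldots,d_{i-1}$ fails to be opposite just one chamber on this panel. As $i-1<q$, this contradicts the choice of $d$.

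After multiplying all the $k_i$ on the left by one element of $K$, their reductions therefore lie in $N(\FF_q)B^-(\FF_q)$. Hence $k_i=p_ib_i$ with $p_i\in N(\fo)$ and $b_i\in B^-(\fo)$. Each $b_i$ fixes $\varpi_\la o$ for $\la\in P^+$. Now discard repetitions among the $p_i$ and apply Theorem~\ref{thm:1}.
\end{proof}

The bound $m\leq q$ cannot be raised for trees. If we take one vertex of $S_\la$ in each of the $q+1$ branches at $o$, we obtain a set lying on no horosphere, and Proposition~\ref{prop:3}(1) applies.

\end{document}
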